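\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\osc}{osc}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Least Squares Rate for Networks with Latent Markov Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main estimation theorem of Wu, Olhede and Wolfe for the composite graphon model, in which the edges form an inhomogeneous Markov chain in an unobserved order. We show (i) that the mixing of this chain survives every exponential tilt, so that a covariance bound makes the noise sub-Gaussian; (ii) that one projection and one Gaussian integral then give the error bounds for both block-constant and H\"older graphons; and (iii) that the original dependence factor $(1-\chi)^{-2}$ can be replaced by $(1-\chi)^{-1}$, under the same assumptions. The proof uses no martingale, coupling or covering argument, and quotes no concentration inequality.
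\end{abstract}

\noindent MSC2020 subject classifications: 62G05, 62G20; secondary 60J10, 60E15.

\section{Introduction}

Much of the theory of network estimation assumes that edges are independent given latent variables attached to the nodes. In that setting, least squares over partitions of $n$ nodes into $k$ groups attains the minimax rate $k^2/n^2+(\log k)/n$ for the stochastic block model \cite{GLZ,KTV}. A network that is formed one edge at a time need not have this independence. Wu, Olhede and Wolfe \cite{WOW} therefore introduced the composite graphon model, where the edges follow a Markov chain in a latent order and a parameter $\chi\in[0,1)$ measures their dependence. Their main estimation result is that least squares keeps its rate up to a factor $(1-\chi)^{-2}$, for block models (their Theorem 5.1) and, with the corresponding nonparametric rate, for H\"older graphons (their Theorem 5.2). We reprove both statements. Their results on spectral clustering and on degrees are not considered here.

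The proof in \cite{WOW} has two halves. The first expands a weighted sum of edges into a series of martingales, bounds all its moments by Burkholder's inequality, and sums these to obtain an exponential moment. The second, following \cite{GLZ}, splits the error at an intermediate estimator and controls the pieces by two maximal inequalities, one of which needs a net. The condensed account for independent edges in \cite{GM} has the same two pieces. One could replace the first half by Paulin's inequality for Markov chains \cite{Paulin}, but the work then moves into its proof by Marton couplings and martingales. The spectral Hoeffding inequality of \cite{FJS}, which has a recent short proof \cite{Kachaiev}, concerns a fixed transition kernel, whereas here the kernel changes along the order. Zanetti \cite{Zanetti} treats inhomogeneous chains by a recursion for the moment generating function, with results stated for a common bound on the summands.

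This paper makes three contributions. First, we obtain the exponential moment from a covariance calculation. The second derivative of a log-moment generating function is a variance under a tilted law, and a one-line inequality shows that the tilted edge process still mixes. Bounding this second derivative is Hoeffding's method \cite{Hoeffding}. Tilted variances are used for homogeneous chains in \cite{MA}, and laws on the cube whose tilts have bounded covariance are studied in \cite{ES}. The one-line inequality is borrowed from the theory of filter stability \cite{DG,DMR}.

Second, we replace the splitting and both maximal inequalities by a triangle inequality in a slightly enlarged subspace. Viewing the parameter set as a union of subspaces is standard in model selection \cite{BM}, and the Gaussian integral that controls the projected noise is that of Hsu, Kakade and Zhang \cite{HKZ}. One inequality then gives the tail and expectation bounds of both theorems. The ingredients are thus classical, and the contribution is the short proof that results from combining them.

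Third, this proof gives the factor $(1-\chi)^{-1}$, with constants that do not depend on the memory length. An example shows that this power of $1-\chi$ cannot be improved.

Section \ref{sec:model} defines the model and Section \ref{sec:dep} states the bound on the noise. Section \ref{sec:ls} treats the estimator, and Section \ref{sec:disc} discusses the scope of the argument. The two auxiliary propositions are proved in full in the supplement that follows.

\section{Notation and the Latent Order Model}\label{sec:model}

Let $n\ge2$, $[n]=\{1,\dots,n\}$ and $N=n(n-1)/2$. We identify a symmetric $n\times n$ matrix with zero diagonal with the vector in $\R^N$ of its entries above the diagonal. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. For a function $u$ on a finite set, $\osc(u)=\max u-\min u$.

Let $A$ be the adjacency matrix of the network, and let $B_1,\dots,B_N$ list its edge variables $A_{ij}$, $i<j$, in an unobserved order. We use this order for the coordinates of $\R^N$. As in \cite{WOW}, the variables $B_s$ with $s\le0$ are independent fair coins, independent of everything else.

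\begin{definition}[Composite graphon model \cite{WOW}]\label{def:model}
Let $\xi=(\xi_1,\dots,\xi_n)$ be i.i.d.\ latent variables in $[0,1]$, let $f:[0,1]^2\to[0,1]$ be symmetric, and let $l\ge0$ be an integer. Conditionally on $\xi$, we require the following.
\begin{description}
\item[(a)] For $i\neq j$, the edge variable $A_{ij}$ has mean $\theta_{ij}=f(\xi_i,\xi_j)$. Also $A_{ii}=\theta_{ii}=0$.
\item[(b)] The law of $B_s$ given its past depends on at most the preceding $l$ variables. It may vary with $s$.
\item[(c)] If $l\ge1$, there is a constant $\delta>0$ such that the windows $U_s=(B_s,\dots,B_{s-l+1})$ satisfy
\[
\p(U_s=y\mid U_{s-l}=x,\xi)\ge\delta\qquad\text{for all }x,y\in\{0,1\}^l,\quad l<s\le N.
\]
\end{description}
The dependence parameter is $\chi=(1-2\delta)^{1/l}$. For $l=0$ the edges are conditionally independent and we set $\chi=0$.
\end{definition}

Condition (c) is the hypothesis of \cite[Proposition 4.1]{WOW}, where $\delta$ is called $\alpha'$ and where $\chi$ is defined. Summing it over $y$ gives $\delta\le2^{-l}$. All parameters of the chain may depend on $n$. The two scenarios of \cite{WOW} are as follows.
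\begin{description}
\item[(A)] The graphon is block-wise constant with $k$ groups, so that $\theta_{ij}=Q_{z(i)z(j)}$ for $i\ne j$, for some $z:[n]\to[k]$ and some symmetric $Q\in[0,1]^{k\times k}$.
\item[(B)] For some $\alpha\in(0,1]$ and $M>0$, whenever $x\ge y$ and $x'\ge y'$,
\[
|f(x,y)-f(x',y')|\le M(|x-x'|+|y-y'|)^\alpha .
\]
\end{description}
From now on we condition on $\xi$ and omit it from the notation. The bounds in our two theorems do not involve $\xi$, so they also hold unconditionally.

\section{A Sub-Gaussian Bound for Dependent Edges}\label{sec:dep}

Write $\varepsilon=A-\theta\in\R^N$ for the noise. The dependence between edges enters the analysis only through the next result.

\begin{proposition}\label{prop:mgf}
In the model of Definition \ref{def:model}, put $\sigma^2=2/(1-\chi)$. Then
\begin{equation}\label{eq:mgf}
\E\exp\langle\gamma,\varepsilon\rangle\le\exp(\sigma^2\|\gamma\|^2/2)\qquad\text{for all }\gamma\in\R^N .
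\end{equation}
\end{proposition}

The proof is in Section \ref{sec:supp}. Up to constants, an inequality of this kind can also be derived from \cite{Paulin}; what we add is a direct argument. Since \eqref{eq:mgf} is unaffected by a permutation of the coordinates, the latent order plays no further role.

\section{Least Squares Estimation of the Composite Graphon}\label{sec:ls}

For each of the $k^n$ maps $z:[n]\to[k]$, let
\[
V_z=\big\{(Q_{z(i)z(j)})_{i<j}:\ Q\in\R^{k\times k}\text{ symmetric}\big\}.
\]
This is a subspace of $\R^N$ of dimension at most $k^2$. The least squares estimator $\hat\theta$ of \cite{GLZ,WOW} is any minimizer of $\|A-v\|$ over $v\in\bigcup_zV_z$. The loss is
\[
\MSE(v)=\frac1{n^2}\sum_{i,j\in[n]}(v_{ij}-\theta_{ij})^2=\frac{2\|v-\theta\|^2}{n^2}.
\]
Both theorems follow from one comparison, which is also proved in Section \ref{sec:supp}.

\begin{proposition}\label{prop:oracle}
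In the model of Definition \ref{def:model}, let $k\ge1$ and let $\eta\in\bigcup_zV_z$ depend only on $\xi$. There is a random variable $Y$, with $\E Y\le0$ and $\p(Y>x)\le e^{-x}$ for all $x\ge0$, such that
\begin{equation}\label{eq:oracle}
\MSE(\hat\theta)\le2\MSE(\eta)+\frac{128}{1-\chi}\cdot\frac{2k^2+n\log k+Y}{n^2}.
\end{equation}
\end{proposition}

We begin with the block model.

\begin{theorem}\label{thm:sbm}
Assume (A), with any $k\in[n]$. For every $C'>0$,
\[
\MSE(\hat\theta)\le128(2+C')\left(\frac{k^2}{n^2}+\frac{\log k}{n}\right)(1-\chi)^{-1}
\]
with probability at least $1-\exp(-C'n\log k)$. Moreover,
\[
\E\MSE(\hat\theta)\le256\left(\frac{k^2}{n^2}+\frac{\log k}{n}\right)(1-\chi)^{-1}.
\]
\end{theorem}

\begin{proof}
Take $\eta=\theta$ in \eqref{eq:oracle}. Use $x=C'n\log k$ for the first bound and $\E Y\le0$ for the second.
\end{proof}

For a smooth graphon, we take $\eta$ to be a step function approximation, as in \cite{GLZ}. Put $r_n=n^{-2\alpha/(1+\alpha)}$.

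\begin{theorem}\label{thm:holder}
Assume (B), and let $k$ be an integer within a factor of two of $n^{1/(1+\alpha)}$. For every $C'>0$,
\[
\MSE(\hat\theta)\le C\left(r_n+\frac{\log n}{n}\right)(1-\chi)^{-1},\qquad C=32M^2+128(8+C'),
\]
with probability at least $1-\exp(-C'n)$. The same bound holds for $\E\MSE(\hat\theta)$ with $C=32M^2+1024$.
\end{theorem}

\begin{proof}
Let $z(i)=\max\{1,\lceil k\xi_i\rceil\}$ and $\eta_{ij}=f(z(i)/k,z(j)/k)$ for $i\ne j$, so that $\eta\in V_z$. The rounding is monotone and moves each $\xi_i$ by at most $1/k$. By (B) and the symmetry of $f$,
\[
\MSE(\eta)\le M^2(2/k)^{2\alpha}\le16M^2r_n .
\]
Also $k^2/n^2\le4r_n$, $\log k\le2\log n$ and $1/n\le r_n$. Insert these bounds in \eqref{eq:oracle}, and use $x=C'n$ or $\E Y\le0$.
\end{proof}

\begin{remark}
The constants are uniform over $\theta$ in (A), over $f$ in (B), and over the latent order and the chain. Since $(1-\chi)^{-1}\le(1-\chi)^{-2}$ and $r_n+(\log n)/n\le3r_n\log n$, our theorems imply Theorems 5.1 and 5.2 of \cite{WOW}. The expectation bound in their Theorem 5.1 is printed without the average over $(i,j)$. We read it with the average, as in their Theorem 5.2, because no entrywise bound of that order can hold. Indeed, if the edges are independent and a group has exactly two nodes, its within-group probability is observed through a single Bernoulli variable.
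\end{remark}

\begin{remark}
For fixed $k$, Theorem \ref{thm:sbm} gives consistency when $n(1-\chi)\to\infty$. The sufficient condition in \cite{WOW} is $\sqrt n(1-\chi)\to\infty$.
\end{remark}

\begin{remark}\label{rem:sharp}
The power of $1-\chi$ in Theorem \ref{thm:sbm} cannot be improved. Take $k=l=1$, and let $B_1,\dots,B_N$ be the stationary chain that changes state with probability $\delta\le1/2$. Then $\Cov(B_i,B_j)=\chi^{|i-j|}/4$, and every entry of $\hat\theta$ is the edge density. Hence, whenever $N(1-\chi)\ge4$,
\[
\E\MSE(\hat\theta)=\frac1{2n^2}\left\{\frac{1+\chi}{1-\chi}-\frac{2\chi(1-\chi^N)}{N(1-\chi)^2}\right\}\ge\frac1{4n^2(1-\chi)} .
\]
\end{remark}

\section{Discussion}\label{sec:disc}

The proof uses the lower bound (c) on the transition probabilities directly, and not only the geometric forgetting that it implies. This is what allows the mixing to be carried over to every tilted law, after which second moments suffice. The least squares step uses nothing about the noise except \eqref{eq:mgf}, so it applies to any other edge model for which such a bound is available, with the corresponding $\sigma^2$.

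For $\chi$ bounded away from one, the rate in Theorem \ref{thm:sbm} is the minimax rate for independent edges \cite{GLZ}. Remark \ref{rem:sharp} concerns only the least squares estimator with one group, and we do not prove a minimax lower bound as $\chi\to1$.

\appendix
\bigskip
\begin{center}{\large\bf Supplemental material}\end{center}

\section{Proof of the Auxiliary Results for Theorems \ref{thm:sbm} and \ref{thm:holder}}\label{sec:supp}

\begin{proof}[\bf Proof of Proposition \ref{prop:mgf}]
Fix $\gamma$. Let $\psi(\lambda)=\log\E e^{\lambda\langle\gamma,\varepsilon\rangle}$, and let $\p_\lambda$ have density $e^{\lambda\langle\gamma,\varepsilon\rangle-\psi(\lambda)}$ with respect to $\p$. Then $\psi(0)=\psi'(0)=0$ and, since $|\gamma_i\gamma_j|\le(\gamma_i^2+\gamma_j^2)/2$,
\[
\psi''(\lambda)=\Var_\lambda\Big(\sum_{i=1}^N\gamma_iB_i\Big)\le\|\gamma\|^2\max_{i\in[N]}\sum_{j=1}^N|\Cov_\lambda(B_i,B_j)| .
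\]
By Taylor's theorem, $\psi(1)=\psi''(\lambda)/2$ for some $\lambda\in(0,1)$. It therefore suffices to bound these row sums by $\sigma^2$. If $l=0$, the $B_i$ remain independent under $\p_\lambda$ and the row sums are at most $1/4$. So let $l\ge1$.

Write $N=r+ml$ with $r\in[l]$, and cut the sequence into the blocks $X_t=U_{r+tl}$, $0\le t\le m$. Each $B_i$ is a coordinate of exactly one block $X_{t(i)}$. By (b) and (c), the blocks form a Markov chain whose transition probabilities satisfy $\delta\le p_t(x,y)\le1$.

The density of $\p_\lambda$ is a product $\prod_tw_t(X_t)$ of positive functions of single blocks. For $1\le t\le m$, put
\[
h_t(y)=w_t(y)\,\E\Big\{\prod_{s>t}w_s(X_s)\,\Big|\,X_t=y\Big\}>0 .
\]
Summing out the later blocks shows that $\p_\lambda(X_0=x_0,\dots,X_t=x_t)$, as a function of $x_t$, is proportional to $p_t(x_{t-1},x_t)h_t(x_t)$. So the blocks are still a Markov chain under $\p_\lambda$, with transition probabilities
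\begin{equation}\label{eq:key}
q_t(x,y)=\frac{p_t(x,y)h_t(y)}{\sum_{y'}p_t(x,y')h_t(y')}\ \ge\ \delta\,\frac{h_t(y)}{\sum_{y'}h_t(y')} .
\end{equation}
The right side has total mass $\delta$ and does not depend on $x$. After it is subtracted, each row of $q_t$ is nonnegative with total mass $1-\delta$. Hence $\osc(q_tu)\le(1-\delta)\osc(u)$ for every function $u$.

For $t(i)\le t(j)$, it follows that $\E_\lambda(B_j\mid X_{t(i)})$ takes values in an interval of length $(1-\delta)^{t(j)-t(i)}$. A variable confined to an interval of length $a$ has standard deviation at most $a/2$. The Cauchy--Schwarz inequality therefore gives
\[
|\Cov_\lambda(B_i,B_j)|=\big|\Cov_\lambda\big(B_i,\E_\lambda(B_j\mid X_{t(i)})\big)\big|\le\tfrac14(1-\delta)^{t(j)-t(i)} .
\]
Each block has $l$ coordinates, so every row sum is at most
\[
\frac l4\sum_{d\in\mathbb Z}(1-\delta)^{|d|}\le\frac l{2\delta}.
\]
Finally, $2\delta=(1-\chi)(1+\chi+\dots+\chi^{l-1})\ge(1-\chi)l/2$. This is clear for $l=1$, and for $l\ge2$ each term of the sum is at least $\chi^l=1-2\delta\ge1/2$. Thus $l/(2\delta)\le\sigma^2$.
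\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:oracle}]
Let $\Pi_z$ be the orthogonal projection onto $W_z=V_z+\operatorname{span}\{\theta,\eta\}$. This subspace is not random, and $\dim W_z\le k^2+2\le3k^2$.

Choose $\hat z$ with $\hat\theta\in V_{\hat z}$, and write $\Pi=\Pi_{\hat z}$. Both $\hat\theta$ and $\eta$ lie in $W_{\hat z}$, and $\|A-\hat\theta\|\le\|A-\eta\|$. By Pythagoras' theorem, $\|\Pi A-\hat\theta\|\le\|\Pi A-\eta\|$. Since $\Pi A=\theta+\Pi\varepsilon$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
\|\hat\theta-\theta\|\le\|\Pi A-\eta\|+\|\Pi\varepsilon\|\le\|\eta-\theta\|+2\max_z\|\Pi_z\varepsilon\| .
\end{equation}

Let $g$ be a standard Gaussian vector in $\R^N$, independent of $\varepsilon$. For fixed $z$, integrate first over $g$, and then instead over $\varepsilon$ using \eqref{eq:mgf}, to obtain
\[
\E\exp\frac{\|\Pi_z\varepsilon\|^2}{4\sigma^2}
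=\E\exp\frac{\langle\Pi_zg,\varepsilon\rangle}{\sqrt2\,\sigma}
\le\E\exp\frac{\|\Pi_zg\|^2}{4}
=2^{(\dim W_z)/2}\le e^{2k^2}.
\]
Summing over the $k^n$ maps $z$ shows that
\[
Y=\max_z\frac{\|\Pi_z\varepsilon\|^2}{4\sigma^2}-2k^2-n\log k
\]
satisfies $\E e^Y\le1$. Jensen's inequality gives $\E Y\le0$, and Markov's inequality gives $\p(Y>x)\le e^{-x}$. Squaring \eqref{eq:triangle} yields
\[
\|\hat\theta-\theta\|^2\le2\|\eta-\theta\|^2+32\sigma^2(2k^2+n\log k+Y),
\]
which is \eqref{eq:oracle} after multiplication by $2/n^2$.
\end{proof}

\end{document}
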